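\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Do sums of squares know how fast polynomials grow?}
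\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Schm\"udgen and W\"ormann, that preorderings of compact sets are archimedean, to unbounded semialgebraic sets of any dimension. Let $T$ be a finitely generated preordering whose set $S$ is regular. There is a number $c$ such that $C(1+|x|^2)^{d+c}-p^2$ lies in $T$ for some $C$, whenever the polynomial $p$ grows on $S$ with order at most $d$. The degree of $p$ plays no role, and the algebra of growth need not be finitely generated. If growth is measured on a complex neighbourhood of $S$, then regularity is unnecessary and $C$ is uniform in $p$. This gives an a priori estimate for all positive functionals, and a criterion for solving the moment problem that does not involve bounded polynomials. We also show that on every semialgebraic set, either the polynomials of some fixed growth form a space of infinite dimension, or degree is bounded linearly by growth.
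\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $x=(x_1,\ldots,x_n)$. We put $\theta=1+x_1^2+\cdots+x_n^2\in\R[x]$, and $\jp z=(1+|z|^2)^{1/2}$ for $z\in\C^n$. For $S\subseteq\R^n$ and $d\in\N$, Mondal and Netzer \cite{mn} consider the space
$$\B_d(S)=\left\{p\in\R[x]\mid p^2\leq C\theta^d \mbox{ on } S, \mbox{ for some } C>0\right\}$$
of polynomials of \emph{growth} at most $d$, and the graded algebra $\B(S)=\bigoplus_d\B_d(S)$. We call $S$ \emph{regular} if its interior is dense in it.

Growth has an algebraic counterpart. Let $T$ be the \emph{preordering} generated by $p_1,\ldots,p_r\in\R[x]$, i.e.\ the smallest set that contains the $p_i$ and all squares and is closed under sums and products. We say that $T$ \emph{describes} the set $S=\{p_1\geq0,\ldots,p_r\geq0\}$. We write $p\preceq q$ if $q-p\in T$, and define
$$\B_d(T)=\left\{p\in\R[x]\mid p^2\preceq C\theta^d \mbox{ for some } C>0\right\}.$$
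For a tuple $f=(f_1,\ldots,f_k)$ of complex polynomials, let $[f]\in\R[x]$ be the sum of squares that equals $\sum_i|f_i|^2$ on $\R^n$. Lagrange's identity gives
\begin{equation}\label{cs}
\Big[\sum_i f_ig_i\Big]\preceq[f]\,[g].
\end{equation}
In particular, single polynomials satisfy $[f+g]\preceq2[f]+2[g]$ and $[f]\preceq C\theta^{\deg f}$. So $\B_d(T)$ is a subspace of $\B_d(S)$ that contains all polynomials of degree at most $d$. This paper is about three questions.

\begin{question}\label{qone}
Is there some $c$ with $\B_d(S)\subseteq\B_{d+c}(T)$ for all $d$?
\end{question}

\begin{question}\label{qtwo}
Suppose that all $\B_d(S)$ have finite dimension. How large can the degree of a polynomial in $\B_d(S)$ be?
\end{question}

\begin{question}\label{qthree}
What does the geometry of $S$ imply for a linear functional that is nonnegative on $T$, when there are no bounded polynomials to work with?
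\end{question}

A few examples show what can be expected.

\begin{example}\label{exone}
(1) If $S$ is compact, then $\B_0(T)=\R[x]$. This is the archimedean property behind Schm\"udgen's Positivstellensatz \cite{sch1}; W\"ormann gave an algebraic proof \cite{bw}. So Question \ref{qone} has a positive answer, with $c=0$.

\smallskip\noindent
(2) In general a shift is needed, and it depends on $T$. Describe the strip $[0,1]\times\R$ by $g=x_1(1-x_1)(1+x_2^{2k})$. All powers of $x_1$ lie in $\B_0(S)$. Suppose $C\theta^c-x_1^{2m}=\sigma_0+\sigma_1g$, with sums of squares $\sigma_i$ and $m>c$. Then $\sigma_1\neq0$, and comparing degrees in $x_2$ for general $x_1\in(0,1)$ gives $c\geq k$.

\smallskip\noindent
(3) Products of the generators are needed as well. The polynomials $x_1-\frac12$, $x_2-\frac12$, $1-x_1x_2$ define a compact set (see \cite{jp}). Their leading exponents and $(0,0)$ are distinct modulo $2$. So leading terms do not cancel in the quadratic module they generate, and it does not contain $C\theta^c-x_1^{2m}$ for $m>c$.

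\smallskip\noindent
(4) Suppose that $\B(S)$ is generated by finitely many $g_i\in\B_{d_i}(S)$, and choose $C$ with $g_i^2<C\theta^{d_i}$ on $S$. The Positivstellensatz \cite[Theorem 2.2.1]{ma} provides $t_i\in T$ with $t_i(C\theta^{d_i}-g_i^2)\succeq1$. Then $P=\prod_i Ct_i\theta^{d_i}$ satisfies $P\succeq1$ and $Pg_i^2\preceq CP\theta^{d_i}$. A product $g$ of generators of total weight $d$ thus satisfies $g^2\preceq Pg^2\preceq C'P\theta^d$. So Question \ref{qone} has a positive answer, with $c=\deg P$.
\end{example}

Finite generation is therefore the natural route to Question \ref{qone}, but it is not available. The algebra $\B_0(S)$ can fail to be finitely generated for regular sets in dimension three \cite{kr,ps1}. Mondal and Netzer \cite{mn} found regular sets in the plane for which $\B_0(S)=\R$ while $\B_1(S)$ has infinite dimension. The Positivstellensatz then supplies a different multiplier for each of infinitely many polynomials, with no control on its growth. Schweighofer \cite{sw} generalized W\"ormann's argument to iterated rings of bounded elements, which gives no information when $\B_0(S)=\R$. Question \ref{qtwo} is understood for sets built from standard tentacles and for other sets of toric type \cite{mn,ne,ps2,vi}. In the plane, growth is described by finitely many valuations \cite{mn}, or by a compatible completion \cite{ps1}. The existence of such completions in higher dimension is left open in \cite{ps2}.

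Question \ref{qthree} comes from the moment problem. One says that $T$ has the \emph{strong moment property} if every linear functional $L\colon\R[x]\to\R$ with $L(T)\subseteq[0,\infty)$ is integration with respect to a positive measure on $S$. There are two general tools. Schm\"udgen's fibre theorem \cite{sch2,sch3} reduces the property to the fibres of bounded polynomials. Scheiderer's theorem \cite{sc} shows that the property fails if $\dim S\geq2$ and all $\B_d(S)$ have finite dimension. As observed in \cite{mn}, neither tool applies when $\B_0(S)=\R$ and some $\B_d(S)$ has infinite dimension.

We answer Question \ref{qone} for all regular sets and Question \ref{qtwo} for all semialgebraic sets, and we prove a general estimate in response to Question \ref{qthree}. In Section \ref{complex} we show that growth on a regular set persists on a complex neighbourhood of it, which we call a tube. On the way we identify $\B(S)$, in every dimension, with a ring of sections on a smooth partial completion of affine space. In Section \ref{linear} we show that the degree in Question \ref{qtwo} is at most linear in $d$, and that the hypothesis only has to be checked for a single $d$. Section \ref{cert} contains the main result, Theorem \ref{main}. For \emph{every} finitely generated preordering and every tube $\Omega$ there are constants $c$ and $C_d$ such that
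$$|f(z)|\leq\jp z^d\ \mbox{ on }\Omega\qquad\Longrightarrow\qquad C_d\,\theta^{d+c}-[f]\in T,$$
for complex polynomials $f$ of any degree. For regular $S$ it follows that
$$\B_d(T)\subseteq\B_d(S)\subseteq\B_{d+c}(T)\qquad\mbox{for all } d.$$
In Section \ref{moment} we deduce that all positive functionals are continuous for uniform convergence on tubes. This leads to a criterion for the strong moment property in terms of growth alone. The criterion is sufficient but not necessary, and we do not classify the preorderings with this property.

The main proof uses the Positivstellensatz only once, and replaces finite generation by Skoda's division theorem. Bergman kernels and $L^2$ estimates have been applied to Hermitian sums of squares on compact manifolds by Catlin and D'Angelo \cite{cd} and by Varolin \cite{va}. The idea of iterating Skoda's theorem with one fixed ample twist is borrowed from Siu's work on plurigenera \cite{siu}.

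\section{Growth in the complex domain}\label{complex}

In this section we compare growth on $S$ with growth on complex neighbourhoods of $S$. By a \emph{completion} we mean a smooth projective complex variety $X$ together with a morphism $X\to\PP^n$ that is an isomorphism over $\C^n$. We write $H$ for the pull-back of the hyperplane at infinity, and $t_E$ for a local equation of a divisor $E$. Near every point of $X$ we have $\jp z\asymp1/|t_H|$, meaning that the quotient of the two sides lies between positive constants.

\begin{definition}
A \emph{tube} around $S\subseteq\R^n$ is a set $\Omega=U\cap\C^n$, where $U$ is an open neighbourhood of the closure of $S$ in some completion $X$. All of this refers to the Euclidean topology. For a function $f$ on $\Omega$ we put
$$\|f\|_{\Omega,d}=\sup_{z\in\Omega}\ |f(z)|/\jp z^d.$$
\end{definition}

For example, let $a$ and $b$ be tuples of polynomials, where $b$ has no common zero in $\C^n$ and $\sup_S|a|/|b|<1$. Then $\{|a|<|b|\}$ is a tube, because the map $(a:b)$ extends to some completion. Any two completions are dominated by a third, so the intersection of two tubes is a tube.

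\begin{lemma}\label{montel}
Let $U'$ be a relatively compact open subset of $U$, and put $\Omega'=U'\cap\C^n$. Let $\nu$ be a positive continuous function on $\C^n$ with $\nu\asymp|t_E|^2$ locally on $X$, for some divisor $E$ supported on $H$. Then the set of holomorphic functions $g$ on $\Omega$ with $\int_\Omega|g|^2\nu\leq1$ is totally bounded in $L^2(\Omega',\nu)$. It is also bounded in $\|\cdot\|_{\Omega',e}$ for some $e$.
\end{lemma}

\begin{proof}
Let $E'$ be the sum of $E$ and the divisor of $dz_1\wedge\cdots\wedge dz_n$. In a small chart of $U$, the functions $gt_{E'}$ are holomorphic off $H$ and bounded in $L^2$. So they extend across $H$ and are locally uniformly bounded. Cover the closure of $U'$ by finitely many smaller charts. The first claim follows from Montel's theorem, and the second from $|t_{E'}|\geq C^{-1}|t_H|^e$.
\end{proof}

The next lemma uses the local argument of \cite{ps1}, except that we allow blow-ups at finite distance.

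\begin{lemma}\label{orthant}
Let $S\subseteq\R^n$ be regular and semialgebraic, and let $0\neq g\in\R[x]$ vanish on its boundary. Let $X\to\PP^n$ be a birational morphism of smooth projective real varieties that is an isomorphism over $W=\{g\neq0\}\subseteq\A^n$. Assume that $X\setminus W$ is a divisor with simple normal crossings. Let $K$ be the closure of $S\cap W$ in $X(\R)$, let $H$ be the pull-back of the hyperplane at infinity, and let $Y$ be the union of the components of $H$ that miss $K$. Then $p\in\R[x]$ lies in $\B_d(S)$ if and only if it is a section of $\OO(dH)$ over $X\setminus Y$.
\end{lemma}

\begin{proof}
The set $S\cap W$ is dense in $S$, and it is open and closed in $W(\R)$. So $p\in\B_d(S)$ means that $pt_H^d$ is locally bounded on $S\cap W$ near each point of the compact set $K$. This certainly holds if $p$ is a section over $X\setminus Y$.

Conversely, let a component $Z$ of $H$ pass through a point of $K$. Choose real coordinates at this point in which $X\setminus W$ is a union of coordinate hyperplanes. Then $S\cap W$ contains a small open orthant, so $K\cap Z$ is Zariski dense in $Z$. If $pt_H^d$ had a pole along $Z$, it would be unbounded on this orthant.
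\end{proof}

Such a model $X$ always exists, by resolution of singularities. So growth on a regular set is determined by finitely many divisorial valuations.

\begin{lemma}\label{taylor}
For every regular semialgebraic set $S$ there is some $k\geq1$ with the following property. If $p\in\B_d(S)$, then there is a constant $C$ with
$$|p(x+\zeta)|\leq C\jp x^d\qquad\mbox{for all } x\in S \mbox{ and } \zeta\in\C^n \mbox{ with } |\zeta|\leq\jp x^{-k}.$$
\end{lemma}

\begin{proof}
The partial derivatives $\partial_j$ are rational vector fields on the model $X$ from Lemma \ref{orthant}. So there is some $k\geq1$ with $\ord_Z(\partial_jp)\geq\ord_Z(p)-k$ for all $p$, all $j$ and all components $Z$ of $H$. Hence $\partial^\alpha p\in\B_{d+k|\alpha|}(S)$, and every term of the finite Taylor expansion of $p(x+\zeta)$ is $O(\jp x^d)$.
\end{proof}

This leaves enough room to remove the singularities of the boundary of $S$.

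\begin{theorem}\label{model}
Let $S\subseteq\R^n$ be regular and semialgebraic. There are a completion $X$, defined over $\R$, and a union $Y$ of components of $H$, disjoint from the closure of $S$, such that
$$\B_d(S)=\Gamma(X\setminus Y,\OO(dH))\qquad\mbox{for all } d.$$
In particular, there is a tube $\Omega$ around $S$ with $\|p\|_{\Omega,d}<\infty$ for all $d$ and all $p\in\B_d(S)$.
\end{theorem}

\begin{proof}
We may assume that $S$ is closed. It is then a finite union of nonempty sets $S_j=\bigcap_i\{p_{ij}\geq0\}$ \cite[Theorem 2.7.2]{bcr}. The \L ojasiewicz inequality \cite[2.6.2 and 2.6.6]{bcr} gives $C$ and $e$ with
$$\min\{1,\dist(x,S_j)\}^e\leq C\jp x^e\max_i\max\{0,-p_{ij}(x)\}\qquad\mbox{on }\R^n.$$
Take $k$ from Lemma \ref{taylor}, an integer $l$ with $2l\geq e(k+1)$, and small numbers $\varepsilon_{ij}>0$. Put
$$S'=\bigcup_j\bigcap_i\left\{\theta^lp_{ij}+\varepsilon_{ij}\geq0\right\}\supseteq S.$$
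Every $x\in S'$ has distance at most $(2\jp x)^{-k}$ from some $x_0\in S$, and then $|x-x_0|\leq\jp{x_0}^{-k}$. By Lemma \ref{taylor} we have $\B_d(S')=\B_d(S)$ for all $d$.

By Sard's theorem we can choose the $\varepsilon_{ij}$ so that the complex hypersurfaces $\theta^lp_{ij}+\varepsilon_{ij}=0$ are smooth and meet transversally. Then $S'$ is regular, and the product $g$ of their equations defines a divisor with simple normal crossings in $\A^n$. A log resolution can be chosen to be an isomorphism wherever the divisor already has simple normal crossings \cite[Theorem 10.45]{ko}. So Lemma \ref{orthant} applies to $S'$ with a model $X$ that is a completion. This proves the first claim. For the second, choose a neighbourhood $U$ of the closure of $S$ that is relatively compact in $(X\setminus Y)(\C)$.
\end{proof}

\section{Linear degree bounds}\label{linear}

In this section we answer Question \ref{qtwo}. We use the following case of Ohsawa's extension theorem \cite{oh}, which is needed again in Section \ref{moment}.

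\begin{theorem}[Ohsawa]\label{ohsawa}
Let $s=(s_1,\ldots,s_m)$ be polynomials such that $ds=ds_1\wedge\cdots\wedge ds_m$ has no zero on $Z=\{s=0\}\subseteq\C^n$. Let $\varphi$ be plurisubharmonic on $\C^n$ with $I=\int_Ze^{-\varphi}|ds|^{-2}<\infty$. Then there is an entire function $g$ with $g=1$ on $Z$ and
$$\int_{\C^n}|g|^2e^{-\varphi}(1+|s|^2)^{-m-1}\leq CI,$$
where $C$ depends only on $n$.
\end{theorem}

We will often use that an entire function $g$ with $\int|g|^2\jp z^{-2N}<\infty$ is a polynomial of degree at most $N$.

\begin{theorem}\label{dichotomy}
For every semialgebraic set $S\subseteq\R^n$ there is some $d_0$ such that exactly one of the following holds:
\begin{enumerate}
\item $\B_{d_0}(S)$ has infinite dimension.
\item There is a constant $C$ with $\deg p\leq Cd$ for all $d$ and all $p\in\B_d(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $S$ be regular and nonempty. Take $k$ from Lemma \ref{taylor} and put $d_0=nk+n+2$. Assume that all elements of $\B_{d_0}(S)$ have degree at most $D$. Let $d\geq1$ and $p\in\B_d(S)$. The function
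$$u=\tfrac1d\log\left(\jp z^{2d}+|p|^2\right)$$
is plurisubharmonic. Let $\HH$ be the finite-dimensional space of polynomials $g$ with $\|g\|^2=\int|g|^2e^{-u}\jp z^{-2(n+1)}<\infty$. In the rest of this argument, constants may depend on $p$.

For $x\in S$, Lemma \ref{taylor} gives $e^u\leq C\jp x^2$ on the complex ball of radius $\jp x^{-k}$ around $x$. The mean value inequality on this ball yields $|g(x)|\leq C\|g\|\jp x^{d_0}$. So the real and imaginary parts of each $g\in\HH$ lie in $\B_{d_0}(S)$, and $\deg g\leq D$. As $\HH$ has finite dimension, it follows that $|g(z)|\leq C\|g\|\jp z^D$ on all of $\C^n$.

Now fix $z_0\in\C^n$ and apply Theorem \ref{ohsawa} with $s=z-z_0$. Since $\jp{z-z_0}\leq2\jp z\jp{z_0}$, we get $g\in\HH$ with $g(z_0)=1$ and $\|g\|^2\leq C\jp{z_0}^{2(n+1)}e^{-u(z_0)}$. Therefore
$$|p(z_0)|^{2/d}\leq e^{u(z_0)}\leq C\jp{z_0}^{2(D+n+1)}$$
for all $z_0$, which means $\deg p\leq(D+n+1)d$. If $p\in\B_0(S)$, then all powers of $p$ lie in $\B_1(S)$, so $p$ is constant.

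For arbitrary $S$, let $S_0$ be its interior and choose a polynomial $h\neq0$ that vanishes on $S\setminus S_0$. Then
$$h\cdot\B_d(S_0)\subseteq\B_{d+\deg h}(S)\subseteq\B_{d+\deg h}(S_0).$$
So the theorem for $S_0$ implies the theorem for $S$. If $S_0$ is empty, then (1) holds with $d_0=\deg h$.
\end{proof}

\begin{cor}
Let $S$ be semialgebraic, and suppose there is a function $\psi$ with $\deg p\leq\psi(\deg(p+q))$ for all polynomials $p,q$ that are nonnegative on $S$. Then $\psi$ can be chosen linear.
\end{cor}

\begin{proof}
The hypothesis implies that all $\B_d(S)$ have finite dimension \cite[Section 1]{mn}. Since $p\in\B_{\deg(p+q)}(S)$, Theorem \ref{dichotomy} applies.
\end{proof}

\begin{rem}
Through Theorem \ref{model}, this dichotomy is related to Nakayama's description of divisors of numerical dimension zero \cite[Chapter V]{na}.
\end{rem}

\section{Certificates of growth}\label{cert}

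We now come to the main result. No regularity is assumed in it.

\begin{theorem}\label{main}
Let $T$ be a finitely generated preordering of $\R[x]$, and let $\Omega$ be a tube around the set $S$ that it describes. Then there are $c\in\N$ and constants $C_0,C_1,\ldots$ such that
$$C_d\,\theta^{d+c}-[f]\in T$$
for all $d\in\N$ and all $f\in\C[x]$ with $\|f\|_{\Omega,d}\leq1$.
\end{theorem}

Together with Theorem \ref{model}, this answers Question \ref{qone}.

\begin{cor}\label{real}
If the finitely generated preordering $T$ describes a regular set $S$, then there is some $c$ with $\B_d(T)\subseteq\B_d(S)\subseteq\B_{d+c}(T)$ for all $d$.
\end{cor}

The analytic input is the following case of \cite[Th\'eor\`eme 1]{sk}.

\begin{theorem}[Skoda]\label{skoda}
Let $a=(a_1,\ldots,a_r)$ be polynomials, $r\geq2$, and let $\varphi$ be plurisubharmonic on $\C^n$. Every entire function $F$ with $I=\int|F|^2|a|^{-2(n+2)}e^{-\varphi}<\infty$ can be written as $F=\sum_la_lh_l$, with entire functions $h_l$ that satisfy
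$$\sum_l\int|h_l|^2|a|^{-2(n+1)}e^{-\varphi}\leq(n+1)I.$$
\end{theorem}

In Skoda's notation we have taken $q=\min\{n,r-1\}$ and $\alpha q=n+1$, so that $\alpha/(\alpha-1)\leq n+1$. It is essential below that this constant does not depend on $a$ or $\varphi$.

\subsection{One inequality in the preordering}

We may assume $S\neq\emptyset$. Write $\Omega=U\cap\C^n$, with $U$ open in the completion $X$. Let $K$ be the closure of $S$ in $X$, and let $Y$ be the sum of the components of $H$ that miss $K$. Choose an open set $U'\supseteq K$ that is relatively compact in $U$. Put $\Omega'=U'\cap\C^n$ and
$$\varepsilon=\frac1{20(n+1)}.$$

\begin{lemma}\label{ab}
There are tuples $a,b$ of complex polynomials, and a divisor $E$ supported on $H$, such that
\begin{enumerate}
\item $|a|^2<\varepsilon|b|^2$ on $S$,
\item $|a|\geq|b|$ on $\C^n\setminus\Omega'$,
\item $|b|\asymp1/|t_E|$ and $|a|\asymp1/|t_Et_Y|$ locally on $X$.
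\end{enumerate}
\end{lemma}

\begin{proof}
Since $\C[x]$ is factorial, every divisor on $X$ is linearly equivalent to one supported on $H$. Choose a very ample such divisor $A$ for which $A+Y$ has no base points. The sections of $kA$ and of $kA+Y$ are then polynomials.

Let $s$ be a basis of $\Gamma(X,\OO(A))$, and use it to embed $X$ in a projective space. For $y\in X$, let $\ell_y$ be the Hermitian product of $s$ with a unit vector representing $y$. The function $|\ell_y|/|s|$ is continuous on $X$, is at most $1$, and equals $1$ only at $y$. By compactness there is some $\rho<1$ with $|\ell_y|/|s|\leq\rho$ on $K$ for all $y\notin U'$. Fix $\rho<\rho'<1$. Again by compactness, there are $y_1,\ldots,y_J\notin U'$ with $\max_j|\ell_{y_j}|/|s|\geq\rho'$ outside of $U'$.

Choose $k\geq1$ with $J(\rho/\rho')^{2k}<\varepsilon/2$. Put $E=kA$ and $b=s^{\otimes k}$, so that $|b|=|s|^k$. Let $a$ consist of the polynomials $(\ell_{y_j}/\rho')^k$ and of $\delta$ times a basis of $\Gamma(X,\OO(kA+Y))$. Then (2) and (3) hold for every $\delta>0$. Since $K$ misses $Y$, (1) holds for small $\delta$.
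\end{proof}

By (1), the polynomial $\varepsilon[b]-[a]$ is strictly positive on $S$. The Positivstellensatz gives $t\in T$ with $t(\varepsilon[b]-[a])\succeq1$. For $P=t[b]\in T$ we obtain
\begin{equation}\label{P}
P\succeq1\qquad\mbox{and}\qquad t[a]\preceq\varepsilon P.
\end{equation}
This is all the information about $T$ that we will use.

By (3), the function $|b|/|a|$ is bounded on $\C^n$, and $|a|$ is bounded above and below by constant multiples of powers of $\jp z$. So we can choose $N$ and then $N_1$ in $\N$ such that
$$w=|a|^{-2(n+1)}\jp z^{-2N}$$
is integrable and satisfies $w\geq C^{-1}\jp z^{-2N_1}$. We will prove Theorem \ref{main} with
$$c=N_1+\deg P.$$

\subsection{The division step}

From now on $d$ is fixed, and $u_0=d\log\jp z^2$. By a \emph{weight} we mean a continuous plurisubharmonic function $u$ on $\C^n$ with $u_0\leq u\leq C\log\jp z+C$ for some $C$. Let $\HH_u$ be the space of entire functions $g$ with
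$$\|g\|_u^2=\int_{\C^n}|g|^2e^{-u}w<\infty.$$
This is a finite-dimensional space of polynomials. Let $M(u)\in[0,\infty]$ be the infimum of all $M\geq0$ such that
\begin{equation}\label{M}
P[g]\preceq M\,\|g\|_u^2\,\theta^{d+c}\qquad\mbox{for all } g\in\HH_u.
\end{equation}
Note that \eqref{M} holds for every $M>M(u)$.

The elements of $\HH_{u_0}$ have degree at most $d+N_1$, and $2P\preceq1+P^2\preceq C\theta^{\deg P}$. So each element $g$ of an orthonormal basis of $\HH_{u_0}$ satisfies $P[g]\preceq C\theta^{d+c}$. By \eqref{cs} it follows that $M(u_0)<\infty$.

\begin{lemma}\label{step}
Let $u$ be a weight and $M(u)<M<\infty$. Let $g$ be a polynomial with
$$I=\int_{\C^n}|g|^2\,\frac{|b|^2}{|a|^2}\,e^{-u}w<\infty.$$
Then $P[g]\preceq(n+1)\,\varepsilon MI\,\theta^{d+c}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{skoda} to each $b_ig$, with $\varphi=u+N\log\jp z^2$. We get $b_ig=\sum_la_lh_{il}$ with $h_{il}\in\HH_u$ and $\sum_{i,l}\|h_{il}\|_u^2\leq(n+1)I$. Now \eqref{cs}, \eqref{P} and \eqref{M} give
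$$P[g]=t\sum_i[b_ig]\preceq t[a]\sum_{i,l}[h_{il}]\preceq\varepsilon\sum_{i,l}P[h_{il}]\preceq(n+1)\,\varepsilon MI\,\theta^{d+c}.\qedhere$$
\end{proof}

\subsection{Finiteness and uniformity}

Let $\UU$ be the set of all weights of the form
$$u=\log\max\left\{\jp z^{2d},|f_1|^2,\ldots,|f_k|^2\right\},\qquad f_i\in\C[x],\quad\|f_i\|_{\Omega,d}\leq1.$$
The set $\UU$ is closed under finite maxima, and each of its elements equals $u_0$ on $\Omega$. We use Lemma \ref{step} twice: first to see that $M$ is finite on $\UU$, and then to bound it.

\begin{lemma}\label{finite}
We have $M(u)<\infty$ for all $u\in\UU$.
\end{lemma}

\begin{proof}
If $\|f\|_{\Omega,d}\leq1$, then $ft_H^d$ has no pole along any component of $H$ that meets $K$. So its poles lie on $Y$. By Lemma \ref{ab}(3) there are thus $m\geq1$ and $C$ with
$$e^{u-u_0}\leq\left(C\,|a|^2/|b|^2\right)^m\qquad\mbox{on }\C^n.$$
The convex combinations $u_j=u_0+\frac jm(u-u_0)$, for $0\leq j\leq m$, are weights. They satisfy
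$$\frac{|b|^2}{|a|^2}\,e^{-u_j}\leq Ce^{-u_{j+1}}.$$
For $g\in\HH_{u_{j+1}}$ we can therefore apply Lemma \ref{step} with the weight $u_j$ and $I\leq C\|g\|_{u_{j+1}}^2$. So finiteness of $M(u_j)$ implies finiteness of $M(u_{j+1})$. Since $M(u_0)<\infty$ and $u_m=u$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal F$ be the union of the closed unit balls of the spaces $\HH_u$, for $u\in\UU$. Every $g\in\mathcal F$ satisfies $\int_\Omega|g|^2\nu\leq1$, where $\nu=e^{-u_0}w$. Lemma \ref{montel} applies to $\nu$, and $|b|/|a|$ is bounded. So there are $g_1,\ldots,g_r\in\mathcal F$ such that for every $g\in\mathcal F$ there is some $i$ with
\begin{equation}\label{net}
\int_{\Omega'}|g-g_i|^2\,\frac{|b|^2}{|a|^2}\,\nu\leq1.
\end{equation}
Choose $u^*\in\UU$ with $\|g_i\|_{u^*}\leq1$ for all $i$. By Lemma \ref{finite} we can fix a number $M^*>M(u^*)$.

Let $u\in\UU$ with $u\geq u^*$, and let $M(u)<M<\infty$. Take $g\in\HH_u$ with $\|g\|_u\leq1$, and choose $i$ as in \eqref{net}. Then $\|g-g_i\|_u\leq2$. Using \eqref{net} on $\Omega'$ and Lemma \ref{ab}(2) on its complement, we find
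$$\int_{\C^n}|g-g_i|^2\,\frac{|b|^2}{|a|^2}\,e^{-u}w\leq1+4=5.$$
By Lemma \ref{step} and the choice of $\varepsilon$,
$$P[g]\preceq2P[g_i]+2P[g-g_i]\preceq\left(2M^*+\tfrac12M\right)\theta^{d+c}.$$
This shows $M(u)\leq2M^*+\frac12M(u)$. Since $M(u)$ is finite, we conclude that $M(u)\leq4M^*$. This bound does not depend on $u$.

Finally let $\|f\|_{\Omega,d}\leq1$, and take $u=\max\{u^*,\log|f|^2\}\in\UU$. Then $\|f\|_u^2\leq\int w$, and therefore
$$[f]\preceq P[f]\preceq\Big(5M^*\int w\Big)\,\theta^{d+c}.\qedhere$$
\end{proof}

\section{The moment problem}\label{moment}

In this last section we turn to Question \ref{qthree}. A linear functional $L$ on $\R[x]$ is called \emph{$T$-positive} if it is nonnegative on $T$. We extend it $\C$-linearly to $\C[x]$.

\begin{theorem}\label{cont}
Let $T$ be a finitely generated preordering, and let $\Omega$ be a tube around the set that it describes. With the constants of Theorem \ref{main}, every $T$-positive functional $L$ satisfies
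$$|L(f)|^2\leq C_d\,L(1)\,L(\theta^{d+c})\,\|f\|_{\Omega,d}^2$$
for all $d$ and all $f\in\C[x]$ with $\|f\|_{\Omega,d}<\infty$.
\end{theorem}

\begin{proof}
Combine the Cauchy--Schwarz inequality $|L(f)|^2\leq L(1)L([f])$ with Theorem \ref{main}.
\end{proof}

So even when $L$ has no representing measure, it cannot be large on polynomials that are small near $S$. In particular, $L$ extends to those holomorphic functions on $\Omega$ that are limits of polynomials in one of the norms $\|\cdot\|_{\Omega,d}$. We use this to solve the moment problem under a condition on the smooth complex quadric
$$Q=\left\{z\in\C^n\mid 1+z_1^2+\cdots+z_n^2=0\right\}.$$

\begin{theorem}\label{smp}
Let $S\subseteq\R^n$. Suppose there are a tube $\Omega$ around $S$ and some $d\in\N$ such that
\begin{equation}\label{hull}
\sup\left\{|f(z)|\ \big|\ f\in\C[x],\ \|f\|_{\Omega,d}\leq1\right\}=\infty\qquad\mbox{for almost all } z\in Q.
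\end{equation}
Then every finitely generated preordering that describes a subset of $S$ has the strong moment property.
\end{theorem}

\begin{proof}
We first approximate $1/\theta$ by polynomials. Choose a sequence $f_1,f_2,\ldots$ that is dense, for locally uniform convergence, in the set of polynomials with $\|f\|_{\Omega,d}\leq1$. Put
$$u_j=\log\max\left\{\jp z^{2d},|f_1|^2,\ldots,|f_j|^2\right\}.$$
By \eqref{hull}, $e^{-u_j}$ decreases to $0$ almost everywhere on $Q$. The differential of $\theta$ is bounded away from zero on $Q$, and $\jp z^{-2n}$ is integrable over $Q$. Apply Theorem \ref{ohsawa} with $s=\theta$ and $\varphi=u_j+n\log\jp z^2$. By dominated convergence we get polynomials $g_j$, equal to $1$ on $Q$, with
$$\int_{\C^n}|g_j|^2e^{-u_j}\jp z^{-2(n+4)}\longrightarrow0.$$
Since $u_j=d\log\jp z^2$ on $\Omega$, Lemma \ref{montel} gives a smaller tube $\Omega'$ and some $e$ with $\|g_j\|_{\Omega',e}\to0$.

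The function $|\theta|/\jp z^2$ is continuous on $\PP^n$ and equals $1$ at real points. After shrinking $\Omega'$ we may thus assume that $|\theta|\geq\frac12$ on $\Omega'$, and also that $\Omega'$ is invariant under conjugation. Write $g_j=1-\theta q_j$. Then $q_j\to1/\theta$ in $\|\cdot\|_{\Omega',e}$, and the same holds for the real parts of the polynomials $q_j$. Taking products, we see that every $F\in\R[x,1/\theta]$ is a limit of real polynomials $F_j$ in $\|\cdot\|_{\Omega',e'}$, for some $e'$ depending on $F$.

Now let $T$ describe a subset $S_1$ of $S$, and let $L$ be $T$-positive. The set $\Omega'$ is also a tube around $S_1$. By Theorem \ref{cont}, the limit $\tilde L(F)=\lim_jL(F_j)$ exists and does not depend on any choices. For $t\in T$ we have $\tilde L(tF^2)=\lim_jL(tF_j^2)\geq0$. So $\tilde L$ is a linear extension of $L$ that is nonnegative on the preordering $\tilde T$ generated by $T$ in $\R[x,1/\theta]$.

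The last step is the principle of Putinar and Vasilescu \cite{pv}, which we take from the fibre theorem for finitely generated algebras \cite{sch3}. That theorem says that a finitely generated preordering has the strong moment property if its images in all nonempty fibres of finitely many bounded elements have it. The elements $1/\theta,x_1/\theta,\ldots,x_n/\theta$ are bounded, and their nonempty fibres in $S_1$ are reduced points. So $\tilde T$ has the strong moment property, and $L$ is integration with respect to a positive measure on $S_1$.
\end{proof}

In other words, a failure of the strong moment property always comes with a maximum principle. For every tube $\Omega$ and every $d$, there is then a subset of $Q$ of positive measure on which polynomials are pointwise bounded in terms of $\|\cdot\|_{\Omega,d}$, whatever their degree.

For compact $S$, condition \eqref{hull} holds with $d=0$: take a small $\Omega$ and suitable multiples of $(1-\theta/R)^k$, with $R$ large. Our last example illustrates that the condition can also be checked when there are no bounded polynomials. It is built from Serre's Stein surface without nonconstant regular functions \cite[Chapter VI, Example 3.2]{ha} and the classical Baker--Akhiezer function.

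\begin{example}\label{serre}
Consider the regular set
$$S=\left\{(x,y)\in\R^2\ \big|\ (1+x^2)^2\leq(x^3-x)\left(2(1+x^2)y+x\right)^2\leq2(1+x^2)^2\right\}.$$
We show that $\B_0(S)=\R$ and that \eqref{hull} holds.

Let $\wp$ be the Weierstrass function with $\wp'^2=q(\wp)$, where $q(x)=4x^3-4x$. Let $\Lambda$ be its lattice, and let $\sigma,\zeta,\eta$ be the associated sigma function, zeta function and quasi-periods. Let $G$ be the quotient of $\C^2$, with coordinates $(s,v)$, by the translations $(\omega,-\eta(\omega))$ for $\omega\in\Lambda$. This is an algebraic bundle of affine lines over $\C/\Lambda$, with fibre coordinate $\xi=v+\zeta(s)$ away from $s=0$. The equations
$$\wp=x,\qquad\xi\wp'=y\,q(x),\qquad\xi^2=y^2q(x)$$
define a birational morphism $\Phi\colon\C^2\to G/{\pm1}$, with inverse $x=\wp$, $y=\xi/\wp'$. The function $\tau=\xi+\wp\wp'/(2+2\wp^2)$ is a fibre coordinate over all real points of $\C/\Lambda$, including $s=0$. Let $K$ be the compact set of real points of $G$ with $1\leq\tau^2\leq2$. Then $S$ corresponds to the part of $K$ that does not lie over the four points of order at most two.

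A bounded polynomial on $S$ gives a function $\sum_{j\leq k}c_j(s)\xi^j$, with elliptic coefficients and $c_k\neq0$. It has no poles along these four fibres, since $K$ meets each of them in intervals. So it is holomorphic on $G$, and $c_k$ is constant. If $k\geq1$, then $c_{k-1}+kc_k\zeta$ is entire, so the elliptic function $c_{k-1}$ has exactly one pole, which is simple. This is impossible, and thus $\B_0(S)=\R$.

By Legendre's relation, the functions $\exp(\omega v+\eta(\omega)s)$ identify $G$ biholomorphically with $(\C^*)^2$. Let $\mathcal W$ be the algebra spanned by the functions $\cosh(\omega v+\eta(\omega)s)$. It contains a tuple $W$ that is real on $K$ and embeds $G/{\pm1}$ as a closed subset of some $\C^r$. The function $1/\theta=1/(1+\wp^2+\xi^2/\wp'^2)$ is holomorphic near $K$, because $\xi\neq0$ at the points of $K$ where $\wp'=0$. Compact subsets of $\R^r$ have arbitrarily small compact polynomially convex neighbourhoods. Choose such a neighbourhood $N$ of $W(K)$, so small that $1/\theta$ is holomorphic near $W^{-1}(N)$. Let $\Omega\subseteq\C^2$ be the preimage of the interior of $N$ under $W\circ\Phi$. This is a tube, since $\Phi$ extends to a morphism from some completion to a projective closure of $G/{\pm1}$. Almost every $z\in Q$ is mapped outside of $N$. So there are elements of $\mathcal W$ that are bounded by $1$ on $\Omega$ and arbitrarily large at $z$.

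It remains to approximate the elements of $\mathcal W$ by polynomials. Expand
$$F(\lambda)=\frac{\sigma(s+\lambda)}{\sigma(s)}\,e^{\lambda v}=\exp\Big(\lambda\xi-\sum_{k\geq2}\wp^{(k-2)}(s)\frac{\lambda^k}{k!}\Big)=\sum_{k\geq0}F_k\lambda^k.$$
The coefficients $F_{2k}$ are even polynomials in $\wp,\wp',\xi$, so they are polynomials in $x,y$. The function $\sigma(s)F(\lambda)$ is entire in $(\lambda,s,v)$, and $1/|\sigma(s)|\leq C(1+|\wp(s)|)$ on compact sets. So for every $\lambda$ the series $\sum_kF_{2k}\lambda^{2k}$ converges pointwise on $\C^2$ and in $\|\cdot\|_{\Omega,1}$. For $\lambda=\omega\in\Lambda$ its sum is $\pm e^{\eta(\omega)\omega/2}\cosh(\omega v+\eta(\omega)s)$. This proves \eqref{hull} with $d=1$. Hence every finitely generated preordering describing $S$ has the strong moment property.
\end{example}

\begin{rem}
Condition \eqref{hull} is not necessary, as Hamburger's theorem for $S=\R$ shows. Two further points are left open. We do not know whether Corollary \ref{real} holds without regularity. We also do not know whether the norm $\|\cdot\|_{\Omega,d}$ in Theorems \ref{main} and \ref{cont} can be replaced by the corresponding supremum over $S$ itself.
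\end{rem}

\end{document}
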